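# Zero-temperature discontinuity of the superfluid weight in doped antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo simulations of the classical (large-$N$) $t$-$t'$-$J$ model have indicated that its superfluid weight falls linearly with temperature from the ground-state value $D_s(0)=4t'n_e(1-n_e)$. We prove that this law fails in the thermodynamic limit at every doping with $0<(1-n_e)/n_e<t'J/t^2$, which includes the whole range that was simulated. As $T\to0$, the weight of the infinite lattice stays below $D_s(0)$ by an explicit positive amount, so it is discontinuous at $T=0$. The cause is a coupling of the superflow to twists of the antiferromagnetic order, which is disordered at any $T>0$. On a finite $L\times L$ lattice a $T$-linear law does hold, and we obtain its slope exactly. The magnitude of the slope increases strictly with doping and diverges as $\ln L$, with an explicit coefficient. The known value $-k_B/2$ is recovered when half-filling is approached before $L\to\infty$.

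## I. INTRODUCTION

In underdoped cuprates the transition temperature is roughly proportional to the zero-temperature superfluid weight $D_s(0)$ [1]. This suggests that fluctuations of the condensate phase control superconductivity in these materials [2]. Classical phase models also account for the observed $T$-linear decrease of $D_s(T)$ [3], but they contain neither spins nor doping.

Both ingredients are present in the large-$N$ limit of the $t$-$t'$-$J$ model of Psaltakis and Papanicolaou [4], for which $D_s(0)=4t'n_e(1-n_e)$ at electron density $n_e$ [5]. Psaltakis [6] simulated this classical theory on lattices of side $L\le64$. He found a $T$-linear decrease that depends weakly on $L$ and steepens with doping. Freezing the spins near half-filling, he obtained the limits $D_s'(0)=-k_B/2$ and $k_BT_c/D_s(0)=0.4435(5)$. We know of no later determination of the low-temperature law of this model at finite doping.

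Here we treat the model analytically, with the spins left free. The results involve the dimensionless coupling

$$
\lambda=\frac{(1-n_e)\,t^2}{t'\,[\,n_eJ+4(1-n_e)t'\,]} .\tag{1}
$$

We prove that

$$
\limsup_{T\to0}\ \limsup_{L\to\infty}D_s(T,L)\le\Big(1-\frac{\lambda}{8}\Big)D_s(0),\tag{2}
$$

although $D_s(T,L)\to D_s(0)$ as $T\to0$ for each fixed $L$. The infinite lattice therefore has no $T$-linear law starting from $D_s(0)$. We also compute the slope on every finite lattice, and show that it equals $-k_B[(\lambda/\pi)\ln L+O(1)]$.

Several ingredients have precedents. The coupling of a hole current to a twist of the Néel order underlies the spiral state of Shraiman and Siggia [7]. Metzner and Yamase [8] studied how static antiferromagnetic order reduces the phase stiffness in mean-field theory. Variational upper bounds on $D_s$ go back to Leggett [9], and were extended to lattices by Paramekanti, Trivedi and Randeria [10]. Our bound combines that idea with Mermin's classical Bogoliubov inequality [11] and the usual logarithmic cutoff of the Mermin–Wagner theorem [12]. The trial field in our case is a spin rotation that depends on the configuration. The recent proofs of exponential decay in ferromagnetic $O(n)$ models [13] do not cover this frustrated model and are not used.

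Section II writes the model in spinor form and identifies its ground states. Section III proves the discontinuity and then gives the finite-lattice slope, whose derivation is in Appendix A. Section IV summarizes the results and their limits.

## II. EFFECTIVE MODEL

Consider a periodic square lattice with even side $L\ge4$ and $\Lambda=L^2$ sites $i=(x_i,y_i)$. We combine the spin angles $\theta_i,\phi_i$ and the phase $\psi_i$ of Ref. [6] into the unit spinor

$$
z_i=(-1)^{y_i}e^{i\psi_i/2}\begin{pmatrix}\cos(\theta_i/2)\,e^{-i\phi_i/2}\\ \sin(\theta_i/2)\,e^{i\phi_i/2}\end{pmatrix}.
$$

The integration measure of Ref. [6] is then the uniform measure on $S^3$, and the spin is $\mathbf n_i=z_i^\dagger\boldsymbol\sigma z_i$. For an oriented bond $e=(i,j)$ put $w_e=z_i^\dagger z_j$ and $x_e=x_j-x_i\in\{0,\pm1\}$. Note that $|w_e|^2=(1+\mathbf n_i\cdot\mathbf n_j)/2$.

Up to a constant, the classical energy, Eq. (5) of Ref. [6], is

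$$
H(\alpha)=-\sum_e t_e\,\mathrm{Re}\big(e^{i\alpha x_e}w_e\big)+K\sum_{e\in\mathrm{nn}}|w_e|^2 .\tag{3}
$$

Here $\alpha=2\pi\Phi/(L\Phi_0)$ is the twist produced by the flux $\Phi$. Each nearest-neighbor (nn) and each diagonal bond is counted once. The amplitude $t_e$ equals $a$ on horizontal bonds, $-a$ on vertical bonds and $b$ on diagonals, where

$$
a=2t\,n_e(1-n_e),\qquad b=2t'n_e(1-n_e),\qquad K=Jn_e^2/2 .
$$

Thus $D_s(0)=2b$ and $\lambda=a^2/[4b(b+K)]$. Throughout we assume $t,t',J>0$ and

$$
0<\frac{1-n_e}{n_e}<\frac{t'J}{t^2},\qquad\text{that is,}\qquad 0<a^2<4bK .\tag{4}
$$

For the values $t'/t=0.45$ and $t/J=1$ of Ref. [6], this allows hole doping up to 31%.

The energy $H=H(0)$ is invariant under global U(2) transformations and under translations. It also has a mirror symmetry: the exchange $x\leftrightarrow y$ combined with $z_i\to(-1)^{x_i+y_i}z_i$.

The phase-modulated antiferromagnet of Ref. [4] is the state with $z_i=u$ on one sublattice and $z_i=u'$ on the other, where $u^\dagger u'=0$. These states form a single U(2) orbit, with energy $E_0=-2b\Lambda$. We need a global and quantitative form of their stability.

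**Lemma.** *For every configuration,*

$$
H-E_0\ge\Big(1-\frac{a}{2\sqrt{bK}}\Big)\Big[\frac b2\sum_{\rm diag}|z_i-z_j|^2+K\sum_{\rm nn}|w_e|^2\Big].\tag{5}
$$

*In particular, under (4) there are no other ground states.*

*Proof.* Label the corners of a plaquette $1,2,3,4$ in cyclic order, with the bond $12$ horizontal. Put $d=z_1-z_3$, $d'=z_2-z_4$ and $X=|d|^2+|d'|^2\le8$. Let $Y$ be the sum of $|w_e|^2$ over the four sides. Then

$$
H-E_0=\frac12\sum_{\rm plaquettes}\big(bX+KY-a\,\mathrm{Re}\,d^\dagger d'\big).\tag{6}
$$

Since $\sqrt{XY}\le(bX+KY)/(2\sqrt{bK})$, it suffices to prove $|d^\dagger d'|^2\le XY$.

Let $\tilde d=-i\sigma^2d'^{\,*}$. The map $z\to-i\sigma^2z^*$ reverses the spin. The matrix $N=dd^\dagger+\tilde d\tilde d^\dagger$ has trace $X$ and determinant $|d^\dagger d'|^2$. Let $\nu$ be its smaller eigenvalue.

Put $\mathbf n_A=(\mathbf n_1+\mathbf n_3)/2$ and $\mathbf n_B=(\mathbf n_2+\mathbf n_4)/2$. We have

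$$
dd^\dagger\le2(z_1z_1^\dagger+z_3z_3^\dagger)=2(1+\mathbf n_A\cdot\boldsymbol\sigma),
$$

and likewise $\tilde d\tilde d^\dagger\le2(1-\mathbf n_B\cdot\boldsymbol\sigma)$. Hence $\nu\le4-2|\mathbf n_A-\mathbf n_B|$, and

$$
Y=2+2\,\mathbf n_A\cdot\mathbf n_B\ge2-\tfrac12|\mathbf n_A-\mathbf n_B|^2\ge\nu-\nu^2/8 .
$$

As $X\le8$, we conclude that $XY\ge\nu(X-\nu)=\det N$. ∎

From now on we set $k_B=1$, measure energies in units of $J$, and take $0<T\le1/2$ and $\beta=1/T$. The letter $C$ denotes positive constants that depend only on $a,b,K$. Brackets denote Gibbs averages at $\alpha=0$, and

$$
\kappa_T=[\,T\ln(1/T)\,]^{1/2}.
$$

The Lemma gives local order uniformly in $L$. Let $\tilde Z=\int e^{-\beta(H-E_0)}$, with the normalized measure. Restrict every spinor to lie within distance $\sqrt T$ of a fixed ground state. On that set, (6) gives $H-E_0\le C\Lambda T$, so $\tilde Z\ge(T^{3/2}/C)^\Lambda$.

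Since $\langle e^{\beta(H-E_0)}\rangle=1/\tilde Z$, Jensen's inequality gives $\langle H-E_0\rangle\le C\Lambda\kappa_T^2$. By (5) and translation invariance,

$$
\langle|z_i-z_j|^2\rangle\le C\kappa_T^2\ \ \text{on diagonals},\qquad \langle|w_e|^2\rangle\le C\kappa_T^2\ \ \text{on nn bonds}.\tag{7}
$$

## III. SUPERFLUID WEIGHT

The superfluid weight is the curvature, at $\alpha=0$, of the free energy per site. With primes on $H$ denoting $\alpha$-derivatives at zero,

$$
\Lambda D_s(T,L)=\langle H''\rangle-\beta\,\mathrm{Var}(H').\tag{8}
$$

This is the quantity simulated in Ref. [6]. Define

$$
\rho=2b+2K+\frac{a^2}{8K},\qquad \Gamma=\frac{a^2}{6\rho}.\tag{9}
$$

**Theorem 1.** *Under (4), for all even $L\ge4$ and $0<T\le1/2$,*

$$
D_s(T,L)\le D_s(0)-\Gamma+C\kappa_T+\frac{C}{\sqrt{T\ln L}}.\tag{10}
$$

By (4), $a^2/(8K)<b/2$, so $\rho<\frac52(b+K)$. Hence $\Gamma>\lambda D_s(0)/8$, and (2) follows. Near half-filling $\Gamma\simeq\lambda D_s(0)/6$. At 10% doping, with the parameters of Ref. [6], $\Gamma\simeq0.034\,D_s(0)$.

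The idea of the proof is that a superflow exerts a torque on the spins about an axis tied to the local order parameter. If that axis is uniform, the torques cancel on a periodic lattice. If it wanders, they do not, and the spins can twist to lower the free energy.

*Proof.* **Step 1: a variational inequality.** Let $\partial_i$ generate the rotation $z_i\to e^{is\sigma^3}z_i$. These derivatives commute and preserve the integration measure, so $\langle\partial_iF\rangle=\beta\langle F\,\partial_iH\rangle$ for smooth $F$.

Take smooth real functions $\varphi_i$ of the whole configuration, and put

$$
W=\sum_i(\beta\varphi_i\,\partial_iH-\partial_i\varphi_i).
$$

Integration by parts gives

$$
\langle FW\rangle=\sum_i\langle\varphi_i\,\partial_iF\rangle .\tag{11}
$$

In particular $\langle W\rangle=0$. Next take $F=W$. Integrating the term $\beta\langle\varphi_i(\partial_i\varphi_j)\partial_jH\rangle$ by parts cancels the second derivatives of $\varphi$, and leaves

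$$
\langle W^2\rangle=\beta\sum_{i,j}\langle\varphi_i\varphi_j\,\partial_i\partial_jH\rangle+\sum_{i,j}\langle\partial_i\varphi_j\,\partial_j\varphi_i\rangle .\tag{12}
$$

To evaluate the derivatives of $H$, write $v_e=z_i^\dagger\sigma^3z_j$ and $\nabla_e\varphi=\varphi_j-\varphi_i$ for $e=(i,j)$. Then $\partial_jw_e=-\partial_iw_e=iv_e$ and $\partial_jv_e=-\partial_iv_e=iw_e$. Therefore

$$
\sum_i\varphi_i\,\partial_iH'=\sum_et_ex_e\,\mathrm{Re}\,v_e\,\nabla_e\varphi,\qquad 
\sum_{i,j}\varphi_i\varphi_j\,\partial_i\partial_jH=\sum_ec_e(\nabla_e\varphi)^2 .
$$

On diagonals, $c_e=b\,\mathrm{Re}\,w_e\le b$. On nn bonds,

$$
c_e=t_e\,\mathrm{Re}\,w_e+2K(|v_e|^2-|w_e|^2)\le2K+\frac{a^2}{8K}.
$$

Moreover $\sum_{\rm diag}(\nabla_e\varphi)^2\le2\sum_{\rm nn}(\nabla_e\varphi)^2$. In Fourier space this is the inequality $(1-\cos q_x)(1-\cos q_y)\ge0$. Thus

$$
\sum_{i,j}\varphi_i\varphi_j\,\partial_i\partial_jH\le\rho\sum_{\rm nn}(\nabla_e\varphi)^2 .\tag{13}
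$$

The inequality $\mathrm{Var}(H'-TW)\ge0$ reads $\beta\,\mathrm{Var}(H')\ge2\langle H'W\rangle-T\langle W^2\rangle$. Inserting it in (8), we obtain

$$
\begin{aligned}
\Lambda D_s\le{}&\langle H''\rangle-2\Big\langle\sum_et_ex_e\,\mathrm{Re}\,v_e\,\nabla_e\varphi\Big\rangle\\
&+\rho\Big\langle\sum_{\rm nn}(\nabla_e\varphi)^2\Big\rangle+T\sum_{i,j}\langle\partial_i\varphi_j\,\partial_j\varphi_i\rangle .
\end{aligned}\tag{14}
$$

Since $H''=\sum_et_ex_e^2\,\mathrm{Re}\,w_e$, the first term is at most $\Lambda(2b+C\kappa_T)$ by (7).

**Step 2: the trial rotation.** Define

$$
\mathbf m_i=\frac14\sum_{j\,{\rm nn}\,i}\mathrm{Re}\,z_i^\dagger\boldsymbol\sigma z_j ,
$$

and let $m_i$ be its third component, so that $|m_i|\le1$. Use the unitary Fourier transform, with $d_\mu=e^{iq_\mu}-1$ and $\omega=|d_x|^2+|d_y|^2$.

Let $\mathcal G$ be the real convolution operator with symbol $d_x^*/\omega$ for $\mathbf q\ne0$, and with symbol zero at $\mathbf q=0$. We choose

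$$
\varphi=s\,\mathcal Gm,\qquad s=a/\rho .
$$

Let $\nabla$ be the gradient from sites to nn bonds. The operator $\nabla\mathcal G$ has norm at most one. Parseval's identity gives

$$
\sum_im_i(\varphi_{i+\hat x}-\varphi_i)=s\Lambda R,\qquad \sum_{\rm nn}(\nabla_e\varphi)^2=s^2\Lambda R,\tag{15}
$$

where

$$
R=\frac1\Lambda\sum_{\mathbf q\ne0}\frac{|d_x|^2}{\omega}\,|\hat m(\mathbf q)|^2\le1 .
$$

**Step 3: the last term of (14).** The field $m$ is built from bond variables, so

$$
\partial_im_k=\sum_{e\in\rm nn}B_{ke}\nabla_{ei}.
$$

Here $B_{ke}=-\frac14\mathrm{Im}\,w_e$ if $k$ is an endpoint of $e$, and $B_{ke}=0$ otherwise. The matrix $B$ has at most $4\Lambda$ nonzero entries, each of modulus at most $1/4$. By cyclicity of the trace,

$$
\sum_{i,j}\partial_i\varphi_j\,\partial_j\varphi_i=s^2\,\mathrm{tr}\big[(\mathcal GB\nabla)^2\big]=s^2\,\mathrm{tr}\big[(\nabla\mathcal GB)^2\big]\le s^2\sum_{k,e}B_{ke}^2\le\frac{s^2\Lambda}{4}.\tag{16}
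$$

Thus this term contributes only $O(T)$ per site, although $\mathcal G$ is long ranged.

**Step 4: the mixed term of (14).** In this step and the next, $O(\kappa_T)$ denotes a quantity whose root mean square is at most $C\kappa_T$. All averages are translation invariant.

The four neighbors of a site are connected to one another by diagonal bonds. Hence (7) gives, for nearest neighbors $i,j$,

$$
\mathrm{Re}\,v_{ij}=m_i+O(\kappa_T),\qquad m_i-m_j=O(\kappa_T),\qquad n^{(3)}_i+n^{(3)}_j=O(\kappa_T).\tag{17}
$$

The second relation follows from the first because $\mathrm{Re}\,v_{ij}=\mathrm{Re}\,v_{ji}$. The third follows from $|\mathbf n_i+\mathbf n_j|^2=4|w_{ij}|^2$. On diagonals, (7) gives $\mathrm{Re}\,v_{ij}=n^{(3)}_i+O(\kappa_T)$.

By (15), each $\nabla_e\varphi$ has mean square at most $C$. We may therefore use the Cauchy–Schwarz inequality to make these replacements, with total error at most $C\Lambda\kappa_T$. The horizontal bonds then contribute $as\Lambda\langle R\rangle$, and the vertical bonds have $x_e=0$. The diagonals contribute

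$$
b\sum_i\langle n^{(3)}_ig_i\rangle,\qquad g_i=\varphi_{i+\hat x+\hat y}+\varphi_{i+\hat x-\hat y}-2\varphi_i .
$$

This last sum is small because $n^{(3)}$ is staggered while $g$ is smooth. Indeed, $g$ is obtained from $m$ by a convolution of norm at most $C$. So (17) and Parseval's identity give $g_i-g_{i+\hat x}=O(\kappa_T)$. Now

$$
2\sum_in^{(3)}_ig_i=\sum_i\big(n^{(3)}_i+n^{(3)}_{i+\hat x}\big)g_{i+\hat x}+\sum_in^{(3)}_i\big(g_i-g_{i+\hat x}\big),
$$

and both sums on the right have averages of modulus at most $C\Lambda\kappa_T$.

We insert these estimates, with (15) and (16), in (14). Since $T\le C\kappa_T$,

$$
D_s\le2b-(2as-\rho s^2)\langle R\rangle+C\kappa_T=D_s(0)-\frac{a^2}{\rho}\langle R\rangle+C\kappa_T .\tag{18}
$$

**Step 5: the average of $R$.** The mirror symmetry sends $m$ to minus its mirror image. Hence $\langle|\hat m(\mathbf q)|^2\rangle$ is symmetric in $q_x$ and $q_y$. We may replace $|d_x|^2/\omega$ by $1/2$, which gives

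$$
\langle R\rangle=\tfrac12\big(\langle m_i^2\rangle-\langle\bar m^2\rangle\big),\qquad\bar m=\frac1\Lambda\sum_im_i .\tag{19}
$$

For unit spinors, $|\mathrm{Re}\,z_i^\dagger\boldsymbol\sigma z_j|^2=1-(\mathrm{Im}\,w_{ij})^2$. By SU(2) invariance each of the three components has the same mean square. Together with (7) and (17), this gives

$$
\big|\langle m_i^2\rangle-\tfrac13\big|\le C\kappa_T .\tag{20}
$$

It remains to show that $\bar m$ is small. Take sites $i,k$ at distance $\ell\ge6$ in the maximum norm. We apply (11)–(13) to a different, configuration-independent field. It equals $\max\{0,\,1-\ln|j-i|/\ln(\ell-1)\}$ at $j\ne i$, and $1$ at $i$.

This field equals one wherever $\mathbf m_i$ depends on the spinors, and zero wherever $\mathbf m_k$ does. Its squared gradient sums to at most $C/\ln\ell$. With $F=m^{(1)}_im^{(2)}_k$, the right side of (11) is $2\langle m_i^{(2)}m_k^{(2)}\rangle$. By SU(2) invariance this equals $2\langle m_im_k\rangle$. Therefore

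$$
2|\langle m_im_k\rangle|=|\langle FW\rangle|\le\langle W^2\rangle^{1/2}\le\frac{C}{\sqrt{T\ln\ell}} .
$$

The pairs with $\ell<\max\{6,\sqrt L\}$ form a fraction at most $C/L$ of all pairs. Averaging over $i$ and $k$ gives $\langle\bar m^2\rangle\le C/\sqrt{T\ln L}$.

By (19) and (20), $\langle R\rangle\ge\frac16-C\kappa_T-C/\sqrt{T\ln L}$. Equation (18) now gives (10). ∎

Theorem 1 concerns lattices with $T\ln L$ large. We turn to the opposite order of limits, which is the one relevant to low-temperature simulations. Put $\mathbf Q=(\pi,\pi)$ and

$$
\begin{gathered}
\gamma=\tfrac12(\cos q_x+\cos q_y),\qquad\eta=\tfrac12(\cos q_x-\cos q_y),\\
\varepsilon=4b(1-\cos q_x\cos q_y),\qquad\varepsilon_\pm=\varepsilon+8K(1\pm\gamma),\qquad\Delta=\varepsilon\varepsilon_--16a^2\eta^2 .
\end{gathered}
$$

**Theorem 2.** *Under (4), at fixed even $L\ge4$,*

$$
D_s(T,L)=D_s(0)-S_L\,k_BT+O(T^2),\qquad S_L=\frac1\Lambda\sum_{\mathbf q\ne0,\mathbf Q}f(\mathbf q),\tag{21}
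$$

*where*

$$
f=\frac12+\frac{\varepsilon^2}{2\Delta}+\frac{\varepsilon}{2\varepsilon_+}+\frac{4\sin^2q_x\,\big(a^2\varepsilon_-+4b^2\varepsilon\cos^2q_y+16a^2b\,\eta\cos q_y\big)}{\varepsilon_+\Delta}.\tag{22}
$$

*At fixed $t,t',J,L$, the coefficient $S_L$ increases strictly with the doping $1-n_e$, and it tends to $\frac12(1-2/\Lambda)$ as $n_e\to1$. At fixed doping,*

$$
S_L=\frac\lambda\pi\ln L+O(1)\qquad(L\to\infty).\tag{23}
$$

The proof is in Appendix A. The theorem establishes the two trends reported in Ref. [6]: the slope steepens with doping, and $-k_B/2$ is its limiting value at half-filling. It also shows that at finite doping the slope has no thermodynamic limit.

The divergence is slow, which is consistent with the weak size dependence of the simulations. For the parameters of Ref. [6], $\lambda\simeq0.022$ at 1% doping and $\lambda\simeq0.21$ at 10%. Asymptotically, doubling $L$ adds about $0.005$ and $0.045$ to $S_L$, respectively.

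The following estimate, which we do not claim as a proof, suggests how the two regimes join for small $\lambda$. Letting the spins twist about all three axes lowers $D_s$ by $\lambda D_s(0)/2$, times the spectral weight of $\mathbf m$ away from $\mathbf q=0$. Gaussian fluctuations of the relative phase of the two sublattices leave a weight of about $L^{-2T/\pi D_s(0)}$ at $\mathbf q=0$. For $T\ll D_s(0)$ this gives

$$
D_s(T,L)\approx D_s(0)\Big[1-\frac\lambda2\Big(1-L^{-2T/\pi D_s(0)}\Big)\Big].
$$

Expansion in $T$ reproduces the exact logarithm (23). The limit $L\to\infty$ suggests a jump of about $3\Gamma$. The factor of three corresponds to our use of a single rotation axis in Theorem 1.

## IV. CONCLUDING REMARKS

We have shown that the limits $T\to0$ and $L\to\infty$ of the superfluid weight do not commute in the classical $t$-$t'$-$J$ model. On a finite lattice the weight starts from $4t'n_e(1-n_e)$, with the exact slope given by (21) and (22). On the infinite lattice its low-temperature limit is smaller by at least $\Gamma$. Both the jump and the logarithm in the slope come from the nearest-neighbor hopping $t$, which drops out when the spins are frozen.

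Theorem 1 is an upper bound. We have not proved the exact size of the jump, or that $D_s$ remains positive at low temperature. Both theorems concern the strictly two-dimensional classical model with full spin symmetry.

We have also not located $T_c$. The value $k_BT_c/D_s(0)=0.4435(5)$ was obtained with frozen spins, so it too may depend on the order of limits. By analogy with polar condensates [14], we expect that spin disorder changes the Kosterlitz–Thouless jump $D_s(T_c)/k_BT_c$ from $4/\pi$ to $8/\pi$. This remains a conjecture for the present model.

## APPENDIX A: GAUSSIAN FLUCTUATIONS AT FINITE DOPING

We prove Theorem 2.

**Expansion about the twisted minimum.** Consider the two-sublattice state with $z_i=u_i$, and an orthogonal unit vector $\tilde u_i$ at each site:

$$
\begin{aligned}
u_A&=(\cos\zeta,\ \sin\zeta),&\tilde u_A&=(-\sin\zeta,\ \cos\zeta),\\
u_B&=(\sin\zeta,\ \cos\zeta),&\tilde u_B&=(\cos\zeta,\ -\sin\zeta).
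\end{aligned}
$$

Put $w_0=\sin2\zeta$ and $c=\cos2\zeta$. Introduce orthonormal local coordinates $\xi_i=(\chi_i,p_i,r_i)$ by

$$
z_i=\big(1-\tfrac12|\xi_i|^2+i\chi_i\big)u_i+(p_i+ir_i)\tilde u_i+O(|\xi_i|^3).
$$

To second order, a diagonal bond has

$$
w_{ij}=1-\tfrac12|\xi_i-\xi_j|^2+i(\chi_j-\chi_i)+i(p_ir_j-r_ip_j).
$$

A nn bond has

$$
\begin{aligned}
\mathrm{Re}\,w_{ij}={}&w_0+c(p_i+p_j)+c(\chi_ir_j+\chi_jr_i)\\
&+w_0\big(\chi_i\chi_j-p_ip_j-r_ir_j-\tfrac12|\xi_i|^2-\tfrac12|\xi_j|^2\big),\\
\mathrm{Im}\,w_{ij}={}&w_0(\chi_j-\chi_i)+c(r_j-r_i)+c(\chi_jp_i-\chi_ip_j)-w_0(p_ir_j-r_ip_j).
\end{aligned}
$$

Insert these in (3). The linear terms vanish when $w_0=a(\cos\alpha-1)/(4K)$. The energy of the state is then $E(\alpha)=\Lambda[-2b\cos\alpha+O(\alpha^4)]$.

The quadratic terms are $\frac12\sum_{\mathbf q}\hat\xi^\dagger M\hat\xi$. Through order $\alpha^2$, the Hermitian matrix $M(\mathbf q)$ has entries

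$$
\begin{aligned}
M_{\chi\chi}&=\varepsilon-\tfrac12\alpha^2\varepsilon-4aw_0\eta,& M_{\chi r}&=-4a\eta-a\alpha^2(1-\cos q_x),\\
M_{pp}&=\varepsilon_+-\tfrac12\alpha^2\varepsilon+4aw_0\eta,& M_{p\chi}&=2i\alpha a\sin q_x,\\
M_{rr}&=\varepsilon_--\tfrac12\alpha^2\varepsilon+4aw_0\eta,& M_{pr}&=4i\alpha b\sin q_x\cos q_y .
\end{aligned}\tag{A1}
$$

In $M_{\chi r}$, the term $a\alpha^2\cos q_x$ comes from the hopping. The term $-a\alpha^2\simeq8Kw_0$ comes from the exchange.

The inequalities $1-\cos q_x\cos q_y\ge2|\eta|$ and $1-\gamma\ge|\eta|$ give $\varepsilon\varepsilon_-\ge64b(b+K)\eta^2$. Hence

$$
\Delta\ge(1-\lambda)\,\varepsilon\varepsilon_- .\tag{A2}
$$

Since $\lambda<1$ by (4), $M$ is positive definite at $\alpha=0$ for $\mathbf q\ne0,\mathbf Q$. Each of these two exceptional momenta has two zero modes and one eigenvalue $16K$. The four zero modes are the directions along the U(2) orbit.

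By the Lemma, the minima of $H(\alpha)$ for small $\alpha$ lie near the unperturbed orbit. By the implicit function theorem there is exactly one critical orbit nearby, so it is the one just found. Laplace's method gives the free energy

$$
\Lambda F=E(\alpha)+\frac T2\ln{\det}'M-T\ln V(\alpha)+F_0(T)+O(T^2).\tag{A3}
$$

Here $\det'$ is the product of all nonzero eigenvalues, $V$ is the volume of the orbit, and $F_0$ does not depend on $\alpha$. At fixed $L$ the integrand is smooth and the minimum is nondegenerate transversally to the orbit. The remainder is therefore $O(T^2)$ together with its first two $\alpha$-derivatives.

Reversing the sign of $z$ on one sublattice is an isometry that sends $w_0$ to $-w_0$. So $V$ is even in $w_0$, and $V(\alpha)=V(0)+O(\alpha^4)$. By (A1), the nonzero eigenvalues at $\mathbf q=0,\mathbf Q$ have no term of order $\alpha$ or $\alpha^2$. Neither of these factors affects the curvature at $\alpha=0$.

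**The determinant.** For the remaining momenta, write $M=M_0+\alpha M_1+\alpha^2M_2+\cdots$ and $G=M_0^{-1}$. The nonzero entries of $G$ are

$$
G_{pp}=\frac1{\varepsilon_+},\qquad G_{\chi\chi}=\frac{\varepsilon_-}\Delta,\qquad G_{rr}=\frac\varepsilon\Delta,\qquad G_{\chi r}=G_{r\chi}=\frac{4a\eta}\Delta .
$$

The coefficient of $\alpha^2$ in $\ln\det M$ is $\mathrm{tr}\,GM_2-\frac12\mathrm{tr}(GM_1)^2$. By (A3), its sum over $\mathbf q$ equals $-\Lambda S_L$.

In $\mathrm{tr}\,GM_2$, the terms containing $w_0$ are odd under $q_x\leftrightarrow q_y$ and sum to zero. For the same reason, $\eta(1-\cos q_x)/\Delta$ may be replaced by $-\eta^2/\Delta$. What remains is

$$
-\frac\varepsilon2\big(G_{\chi\chi}+G_{rr}+G_{pp}\big)+\frac{8a^2\eta^2}{\Delta}=-\frac12-\frac\varepsilon2\big(G_{rr}+G_{pp}\big).
$$

Let $G_2$ be the $(\chi,r)$ block of $G$, and put $\mathbf y=(2a\sin q_x,\ 4b\sin q_x\cos q_y)^{T}$. Then $\frac12\mathrm{tr}(GM_1)^2=G_{pp}\,\mathbf y^TG_2\mathbf y$. This proves (21), with

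$$
f=\frac12+\frac\varepsilon2\big(G_{rr}+G_{pp}\big)+G_{pp}\,\mathbf y^TG_2\mathbf y .\tag{A4}
$$

Writing out (A4) gives (22).

**Dependence on doping.** The function $f$ is homogeneous of degree zero in $(a,b,K)$, and $a/b=t/t'$ is fixed. Doping therefore enters only through $K/b=n_eJ/[4(1-n_e)t']$, which decreases as the doping increases.

At fixed $a,b$, the matrix $M_0$ increases with $K$. So the positive matrix $G_2$ decreases, and $G_{pp}$ decreases strictly. By (A4), $f$ increases strictly with doping.

As $K/b\to\infty$, both $G_{rr}$ and $G_{pp}$ tend to zero while $G_2$ stays bounded. Hence $f\to1/2$ for each of the $\Lambda-2$ momenta.

**Dependence on size.** By (A2), the first three terms of (22) are bounded. The last term is continuous away from $0$ and $\mathbf Q$. It is also bounded near $\mathbf q=0$, where its numerator is $O(|\mathbf q|^4)$ and its denominator is at least $|\mathbf q|^4/C$.

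For $\mathbf q=\mathbf Q+\mathbf k$ with $\mathbf k$ small, the following hold up to relative errors $O(|\mathbf k|^2)$:

$$
\varepsilon\simeq2b|\mathbf k|^2,\qquad\varepsilon_+\simeq2(b+K)|\mathbf k|^2,\qquad\Delta\simeq\varepsilon\varepsilon_- .
$$

The bracket in (22) equals $a^2\varepsilon_-$ to the same accuracy. Therefore

$$
f(\mathbf Q+\mathbf k)=4\lambda\,\frac{k_x^2}{|\mathbf k|^4}+O(1).
$$

Symmetrizing in $k_x$ and $k_y$, and using $\Lambda^{-1}\sum_{\mathbf k\ne0}|\mathbf k|^{-2}=(2\pi)^{-1}\ln L+O(1)$, we obtain (23). ∎
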